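\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\claim}[2]{\par\smallskip\noindent\textit{Claim #1. #2}\par\smallskip\noindent\textit{Proof of Claim #1.}}
\newcommand{\claimdone}{\hfill$\blacksquare$\par\smallskip}

\begin{document}

\title[Convex potentials close the fundamental gap]{Convex potentials close the fundamental gap on every convex domain in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

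\begin{abstract}
On every non-flat bounded convex domain in a Hadamard manifold, any strictly increasing finite sequence is the beginning of the Dirichlet spectrum of $-\Delta+V$ for some smooth convex potential $V$. The infimum of the fundamental gap over convex potentials with $0\le V\le M$ is exponentially small in $M^{1/3}$. On every convex domain of diameter $D$ in $\bbH^n$, its infimum over convex potentials with $\lambda_1-\inf V\le E$ is $\exp\big(-\pi(\cosh(D/2)-1)\sqrt E+O(E^{1/6})\big)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a Hadamard manifold of dimension $n\ge2$, for instance $\bbH^n$, and let $\Omega\subseteq X$ be a bounded convex domain. By a \emph{convex potential} we mean a bounded function $V\colon\Omega\to\bbR$ that is convex along geodesics. We write $\lambda_1(\Omega;V)<\lambda_2(\Omega;V)\le\cdots$ for the Dirichlet eigenvalues of $-\Delta+V$, and
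\[
\Gamma(\Omega;V):=\lambda_2(\Omega;V)-\lambda_1(\Omega;V)
\]
for the \emph{fundamental gap}. We omit $V$ when it is zero. The domain is \emph{flat} if the curvature tensor vanishes at all of its points. Our first result says that on any other domain, convexity of the potential does not restrict the gap at all.

\begin{theorem}\label{thm:spectrum}
Assume that $\Omega$ is not flat. For all real numbers $\nu_1<\dots<\nu_m$ there is a smooth convex function $V\colon X\to\bbR$ with $\lambda_j(\Omega;V)=\nu_j$ for $j=1,\dots,m$. In particular, $\Gamma(\Omega;V)$ takes every value in $(0,\infty)$.
\end{theorem}

The flat case was settled by Nguyen--Stancu \cite{NS26}. Together with their theorem, this determines the infimum of the gap in all cases.

\begin{cor}\label{cor:dichotomy}
Every bounded convex domain $\Omega\subseteq X$ of diameter $D$ satisfies
\[
\Gamma(\Omega)>\inf_{V\text{ convex}}\Gamma(\Omega;V)=
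\begin{cases}3\pi^2/D^2&\text{if $\Omega$ is flat,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{cor}

Next we find how large a convex potential has to be in order to produce a small gap.

\begin{theorem}\label{thm:rate}
Assume that $\Omega$ is not flat. There are constants $c,C>0$, depending on $X$ and $\Omega$, such that for all sufficiently large $M$
\[
e^{-CM^{1/3}}\le\inf\big\{\Gamma(\Omega;V)\,\big|\,V\text{ convex},\ 0\le V\le M\big\}\le e^{-cM^{1/3}}.
\]
\end{theorem}

In hyperbolic space we obtain the optimal constant in the exponent, if size is measured by the ground state energy. Set
\[
E(\Omega;V):=\lambda_1(\Omega;V)-\inf_\Omega V
\qquad\text{and}\qquad
\sigma(D):=\pi\big(\cosh(D/2)-1\big).
\]

\begin{theorem}\label{thm:sharp}
Let $n\ge2$ and $D>0$.
\begin{enumerate}
\item[(i)] There is $C=C(n,D)$ such that, for every convex domain $\Omega\subseteq\bbH^n$ of diameter at most $D$ and every convex potential $V$ on $\Omega$,
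\[
\Gamma(\Omega;V)\ge\exp\big(-\sigma(D)E^{1/2}-CE^{1/6}\big),\qquad\text{where }E=E(\Omega;V).
\]
\item[(ii)] This is sharp on each convex domain $\Omega\subseteq\bbH^n$ of diameter $D$: as $E\to\infty$,
\[
\log\,\inf\big\{\Gamma(\Omega;V)\,\big|\,V\text{ convex},\ E(\Omega;V)\le E\big\}=-\sigma(D)E^{1/2}+O(E^{1/6}).
\]
\end{enumerate}
\end{theorem}

To our knowledge, (i) is new even for $V=0$. The domains in Section \ref{subsec:sharp upper} show that $\sigma(D)$ is optimal in that case too. We do not claim that the error term is optimal.

\subsubsection*{Motivation}
On an interval, constants minimise the gap among convex potentials, by a theorem of Lavine \cite{Lav94}. Clutterbuck--J\"ackel--Nguyen \cite{CJN25} constructed, for each $n\ge2$ and $D>0$, a convex domain of diameter $D$ in $\bbH^n$ on which this fails. J\"ackel \cite{Jac26} did the same in every Hadamard manifold of negative curvature. Both papers use specially chosen thin domains and a first variation at $V=0$. This leaves open what happens on a given domain, such as a ball, and how far the gap can drop. The theorems above answer both questions.

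\subsection{Background}
For convex $\Omega\subseteq\bbR^n$ of diameter $D$ and convex $V$, Andrews--Clutterbuck \cite{AC11} proved $\Gamma(\Omega;V)\ge3\pi^2/D^2$. When $n\ge2$, Amato--Bucur--Fragal\`a \cite[Theorem 29]{ABF24} showed $\Gamma(\Omega)>3\pi^2/D^2$, and Nguyen--Stancu \cite[Theorem 1]{NS26} showed $\inf_V\Gamma(\Omega;V)=3\pi^2/D^2$. The potentials in \cite{NS26} are large multiples of the distance to a line. Ours also confine the eigenfunctions to a neighbourhood of a geodesic.

In $\bbH^n$, Bourni--Clutterbuck--Nguyen--Stancu--Wei--Wheeler \cite{BCN+22} found convex domains of any given diameter with arbitrarily small gap. Khan--Nguyen \cite{KN24} found small convex domains with arbitrarily small gap in any manifold that has a tangent plane of negative curvature. The bare vanishing of the infimum in Corollary \ref{cor:dichotomy} can also be obtained from such domains by penalisation (Lemma \ref{lem:penalisation}), and the upper bound in Theorem \ref{thm:sharp} is proved in this way.

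Known lower bounds in negative curvature assume more than convexity, for example an interior rolling ball condition \cite{OSW99} or horoconvexity \cite{KT24,DENW26}. Theorem \ref{thm:spectrum} shows that they cannot hold uniformly over convex potentials, even on balls. In one dimension, exponential lower bounds that are attained by tunnelling go back to Kirsch--Simon \cite{KS85}.

\subsection{Strategy}
Let $(t,y)$ be Fermi coordinates along a geodesic. A steep potential that is quadratic in $y$ reduces the eigenvalue problem to one in the variable $t$, with the ground state energy of the transverse oscillator as effective potential. Such reductions are classical, see for example \cite{FH01}. The observation behind Theorem \ref{thm:spectrum} is that, given one negative sectional curvature, this energy can be made constant in $t$ while convexity holds with room to spare. A small relative perturbation then creates an arbitrary effective potential. We finish with a fixed point argument in the spirit of Colin de Verdi\`ere \cite{CdV87}.

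For the lower bounds we cannot use log-concavity of the first eigenfunction, which fails in $\bbH^n$ (see \cite{BCN+22}). We show instead that a small gap forces the existence of two positive supersolutions whose ratio $e^{2h}$ varies by a factor of order $\Gamma^{-2}$. By the supersolution construction of Devyver--Fraas--Pinchover \cite{DFP14}, $|\nabla h|^2$ is then a Hardy weight. Convexity of $V$ limits the size of such a weight along suitable geodesic segments. For the sharp constant we select the segment by a maximum principle on the space of segments. It is related to Korevaar's concavity maximum principle \cite{Kor83} and to the two-point method of \cite{AC11}, but it involves a weighted integral over the whole segment.

\subsection{Structure of the article}
Section \ref{sec:setup} collects two standard tools and constructs the model potentials. The reduction to one dimension and the proofs of Theorem \ref{thm:spectrum} and Corollary \ref{cor:dichotomy} are in Section \ref{sec:oscillator}. In Section \ref{sec:rate} we construct the Hardy weight and prove Theorem \ref{thm:rate}. Section \ref{sec:hyperbolic} proves Theorem \ref{thm:sharp}; it relies only on Sections \ref{subsec:prelim} and \ref{subsec:hardy}.

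\section{Set up}\label{sec:setup}

\subsection{Preliminary estimates}\label{subsec:prelim}
We write $\|\cdot\|$ for the $L^2$-norm and $q_V(f):=\int|\nabla f|^2+Vf^2$. If $u$ is a Dirichlet eigenfunction with eigenvalue $\lambda$ and $\chi$ is Lipschitz, then testing the equation with $\chi^2u$ gives
\begin{equation}\label{eq:agmon}
q_V(\chi u)-\lambda\|\chi u\|^2=\int|\nabla\chi|^2u^2.
\end{equation}
With exponential weights $\chi$ this yields decay estimates, as in \cite{Agm82}. For the first eigenfunction $u_1$ and non-constant $\chi$ it also shows
\begin{equation}\label{eq:gap test}
\Gamma(\Omega;V)\le\frac{\int|\nabla\chi|^2u_1^2}{\int\chi^2u_1^2}\qquad\text{whenever }\int\chi u_1^2=0.
\end{equation}

\begin{lem}[Penalisation]\label{lem:penalisation}
Let $\Omega$ be a bounded domain in $X$ or in $\bbR$, and let $K\Subset\Omega$ be open with Lipschitz boundary. Let $P$ be bounded, zero on $K$, and positive on $\Omega\setminus\overline K$. Then $\lambda_j(\Omega;V+NP)$ increases to $\lambda_j(K;V)$ as $N\to\infty$, uniformly for $V$ in compact subsets of $L^\infty(\Omega)$.
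\end{lem}

\begin{proof}
By min-max, $\lambda_j(\Omega;V+NP)$ is non-decreasing in $N$ and at most $\lambda_j(K;V)$. So the first $j$ normalised eigenfunctions are bounded in $H^1_0(\Omega)$ and satisfy $\int Pu^2=O(1/N)$. A subsequence converges, weakly in $H^1$ and strongly in $L^2$, to orthonormal functions that vanish outside $K$ and hence lie in $H^1_0(K)$. Lower semicontinuity of $q_V$ and min-max give the convergence. It is uniform because all eigenvalues are $1$-Lipschitz functions of $V\in L^\infty$.
\end{proof}

\subsection{Choice of potential}\label{subsec:potential}
Assume that $\Omega$ is not flat. Choose $p\in\Omega$, a plane of negative curvature in $T_pX$, and a unit speed geodesic $\gamma$ with $\gamma(0)=p$ tangent to this plane. Let $R(t)$ be the matrix of the Jacobi operator $R(\cdot,\gamma')\gamma'$ in a parallel orthonormal frame $e_1,\dots,e_{n-1}$ normal to $\gamma$. We may assume $R(0)=\operatorname{diag}(\kappa_1,\dots,\kappa_{n-1})$ with $\kappa_1<0$.

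The Fermi coordinates $(t,y)\mapsto\exp_{\gamma(t)}(\sum y_ie_i)$ are global on $X$. The function $t$ is $1$-Lipschitz, $|y|$ is the distance to $\gamma$, and near $p$
\begin{equation}\label{eq:fermi}
g_{ab}=\delta_{ab}+O(|y|^2),\qquad g_{tt}=1-\langle R(t)y,y\rangle+O(|y|^3).
\end{equation}
Here $a,b$ range over all coordinates, while $i,j,k$ will refer to $y$.

Since $\kappa_1<0$, there are $s_i>0$ with $\sum s_i=1$ and $\theta:=-\sum s_i\kappa_i>0$. Let $S(t)$ be the diagonal matrix with entries
\[
S_i(t):=s_i\big(1+\tfrac12(\kappa_i+\theta)t^2\big).
\]
Then $\tr S(t)=1$ for all $t$.

\begin{lem}[Stable convexity]\label{lem:convex}
There are $r>0$ and $\eta_0\in(0,\frac12)$ with the following properties. We have $B(p,3r)\Subset\Omega$, the matrix $S(t)$ is positive definite for $|t|\le3r$, and
\[
F_\rho(t,y):=\rho(t)^2|S(t)y|^2
\]
is convex on $B(p,3r)$ for every smooth $\rho$ with $\|\rho-1\|_{C^2([-3r,3r])}\le\eta_0$.
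\end{lem}

\begin{proof}
Write $F=F_\rho=\langle Q(t)y,y\rangle$ with $Q=\rho^2S^2$. By \eqref{eq:fermi}, all Christoffel symbols are $O(|y|)$, and $\Gamma^k_{tt}=(Ry)_k+O(|y|^2)$. Therefore
\begin{gather*}
\nabla^2_{ij}F=2Q_{ij}+O(|y|^2),\qquad \nabla^2_{ti}F=2(Q'y)_i+O(|y|^2),\\
\nabla^2_{tt}F=\langle(Q''-QR-RQ)y,y\rangle+O(|y|^3),
\end{gather*}
uniformly in $\rho$. Near $p$ the block $(\nabla^2_{ij}F)$ is positive definite, and its Schur complement is
\[
\big\langle(Q''-QR-RQ-2Q'Q^{-1}Q')y,y\big\rangle+O(|y|^3).
\]
For $t=0$ and $\rho\equiv1$, the matrix in this expression is $2\theta S(0)^2>0$. So for small $r$ and $\eta_0$ the Schur complement is at least $c|y|^2-C|y|^3\ge0$ on $B(p,3r)$.
\end{proof}

We fix $r$ and $\eta_0$, and put $B:=B(p,r)$ and $I:=(-r,r)$. Note that $t\in I$ on $B$.

\subsection{The harmonic oscillator}
For $|t|\le3r$, the operator $-\Delta_z+|S(t)z|^2$ on $\bbR^{n-1}$ has first eigenvalue $\tr S(t)=1$ and spectral gap $2\min_iS_i(t)$. Its normalised ground state is
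\[
\phi(t,z):=\prod_i\big(S_i(t)/\pi\big)^{1/4}e^{-S_i(t)z_i^2/2},
\]
and
\begin{equation}\label{eq:gauss}
\int|S(t)z|^2\phi^2\,dz=\frac12,\qquad\int\phi\,\partial_t\phi\,dz=0.
\end{equation}
By scaling, the first eigenvalue of $-\Delta_y+\eps^{-4}F_\rho(t,y)$ is $\eps^{-2}\rho(t)$.

\section{Approximation by the harmonic oscillator}\label{sec:oscillator}

\subsection{The effective one-dimensional problem}
For $w\in C^0([-3r,3r])$ and $\eps>0$ we define, on $B(p,3r)$,
\[
V^w_\eps:=\eps^{-4}\big(1+2\eps^2w(t)\big)|S(t)y|^2.
\]

\begin{prop}\label{prop:reduction}
There is a smooth function $W_0$ on $[-3r,3r]$ such that, for every $m\ge1$,
\[
\lim_{\eps\to0}\big(\lambda_m(B;V^w_\eps)-\eps^{-2}\big)=\lambda_m(I;W_0+w),
\]
uniformly for $w$ in compact subsets of $C^0([-3r,3r])$.
\end{prop}

\begin{proof}
It suffices to prove the convergence for $V=V_\eps^{w_\eps}$, where $\eps\to0$ along a sequence and $w_\eps\to w$ uniformly. To $u\in H^1_0(B)$ we associate
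\[
v(t,z):=\eps^{(n-1)/2}\big((\det g)^{1/4}u\big)(t,\eps z),
\]
extended by zero to an element of $H_0^1(I\times\bbR^{n-1})$. This preserves the $L^2$-norm. An integration by parts gives
\begin{equation}\label{eq:form}
q_V(u)-\eps^{-2}\|u\|^2=\eps^{-2}\mathfrak h(v)+\int g^{tt}v_t^2+\mathfrak r_\eps(v),
\end{equation}
where
\begin{align*}
\mathfrak h(v)&:=\int|\nabla_zv|^2+(|Sz|^2-1)v^2\ \ge0,\\
\mathfrak r_\eps(v)&:=\int2\eps^{-1}g^{ti}v_tv_i+\eps^{-2}(g^{ij}-\delta^{ij})v_iv_j+\big(U+2w_\eps|Sz|^2\big)v^2.
\end{align*}
Here subscripts on $v$ denote derivatives in $t$ and $z_i$, the smooth function $U$ depends only on $g$, and $U,g^{ab}$ are evaluated at $(t,\eps z)$. By \eqref{eq:fermi},
\begin{equation}\label{eq:coefficients}
\eps^{-1}g^{ti}=O(\eps|z|^2),\qquad\eps^{-2}(g^{ij}-\delta^{ij})=b^{ij}(t,z)+O(\eps|z|^3),
\end{equation}
with $b^{ij}$ smooth and quadratic in $z$. We set
\[
W_0(t):=U(t,0)+\int\big(\phi_t^2+b^{ij}\phi_i\phi_j\big)\,dz,\qquad
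\mathfrak q(a):=\int_I(a')^2+(W_0+w)a^2.
\]

\claim{1}{$\limsup\big(\lambda_m(B;V)-\eps^{-2}\big)\le\lambda_m(I;W_0+w)$.}
Let $a\in C_c^\infty(I)$, and let $\zeta$ be a cut-off function on $\bbR^{n-1}$ equal to $1$ near $0$. For small $\eps$, the function $v=a(t)\phi(t,z)\zeta(\eps^{1/2}z)$ corresponds to some $u\in H_0^1(B)$. By \eqref{eq:agmon} for the oscillator, $\mathfrak h(v)$ is exponentially small. So \eqref{eq:form} tends to $\mathfrak q(a)$ by \eqref{eq:gauss} and \eqref{eq:coefficients}, while $\|v\|\to\|a\|$. The claim follows from min-max.
\claimdone

\claim{2}{If $u$ is a unit vector in the span of the first $m$ eigenfunctions, then}
We state and prove the two bounds in turn. The first is
\begin{equation}\label{eq:weighted}
\int e^{2|z|}\big(v^2+|\nabla_zv|^2\big)\le C.
\end{equation}
It is enough to check this for an eigenfunction. Its eigenvalue is at most $2\eps^{-2}$ by Claim 1. Hence \eqref{eq:agmon} with $\chi=e^{|y|/\eps}$ gives
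\[
\int|\nabla(\chi u)|^2+(V-3\eps^{-2})\chi^2u^2\le0.
\]
We have $V\ge4\eps^{-2}$ outside a region $\{|y|\le C\eps\}$, and $\chi\le e^C$ inside it. So $\int\chi^2(u^2+\eps^2|\nabla u|^2)\le C$, which implies \eqref{eq:weighted}. The second bound is
\begin{equation}\label{eq:apriori}
\eps^{-2}\mathfrak h(v)+\|v_t\|^2\le C.
\end{equation}
Indeed, \eqref{eq:coefficients} and \eqref{eq:weighted} give $|\mathfrak r_\eps(v)|\le C+C\eps\|v_t\|$, while \eqref{eq:form} is bounded above by Claim 1 and $g^{tt}\ge c$ on $B$.
\claimdone

By \eqref{eq:weighted} and \eqref{eq:apriori}, after passing to a subsequence, the transforms of the first $m$ eigenfunctions converge weakly in $H^1_0(I\times\bbR^{n-1})$ and strongly in $L^2$. Let $v$ be a fixed unit linear combination of them. Write $v=a_\eps(t)\phi+v^\perp$, with $v^\perp(t,\cdot)\perp\phi(t,\cdot)$. Since $\mathfrak h(v^\perp)=\mathfrak h(v)\to0$, the spectral gap of the oscillator shows that $v^\perp$ and $\nabla_zv^\perp$ tend to $0$ in $L^2$.

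Thus $v\to a\phi$ and $\nabla_zv\to a\nabla_z\phi$ in $L^2$, for a unit vector $a\in H^1_0(I)\subseteq L^2(I)$. By \eqref{eq:weighted}, this convergence also holds with any polynomial weight in $z$, so we can pass to the limit in $\mathfrak r_\eps(v)$. Moreover, $(g^{tt})^{1/2}v_t$ converges weakly to $\partial_t(a\phi)$. Dropping the term $\eps^{-2}\mathfrak h(v)\ge 0$ from \eqref{eq:form}, we obtain
\[
\mathfrak q(a)\le\liminf\big(\lambda_m(B;V)-\eps^{-2}\big).
\]
The limits $a$ form the unit sphere of an $m$-dimensional space. So min-max gives the inequality opposite to Claim 1.
\end{proof}

\subsection{Proof of Theorem \ref{thm:spectrum}}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
Fix $\beta>0$ with $2\beta<\nu_{j+1}-\nu_j$ for all $j$, and let $\mathcal C:=\prod_j[\nu_j-\beta,\nu_j+\beta]$. We construct smooth convex functions $V_s$ on $X$, depending continuously on $s\in\mathcal C$, such that
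\begin{equation}\label{eq:close}
|\lambda_j(\Omega;V_s)-s_j|\le\beta\qquad\text{for all }s\in\mathcal C\text{ and }j\le m.
\end{equation}
Then $s\mapsto(\nu_j+s_j-\lambda_j(\Omega;V_s))_j$ maps $\mathcal C$ continuously to itself. By Brouwer's theorem it has a fixed point $s$, and $V_s$ is the desired potential.

Choose open intervals $I_1,\dots,I_m\Subset I$ with disjoint closures and common length $l$, where $3\pi^2/l^2>\nu_m-\nu_1+2\beta$. Let $\chi_j$ be smooth, equal to $1$ on $I_j$ and to $0$ on the other intervals. On $\bigcup I_j$, the first $m$ eigenvalues for the potential $\sum(s_j-\pi^2/l^2)\chi_j$ are $s_1,\dots,s_m$. Let $P\ge0$ be smooth with zero set $\bigcup\overline{I_j}$, and put
\[
w_s:=-W_0+\sum_j(s_j-\pi^2/l^2)\chi_j+NP.
\]
By Lemma \ref{lem:penalisation} we can fix $N$ such that $|\lambda_j(I;W_0+w_s)-s_j|\le\beta/3$ for all $s$ and $j\le m$.

By Proposition \ref{prop:reduction}, and Lemma \ref{lem:convex} with $\rho=(1+2\eps^2w_s)^{1/2}$, we can next fix $\eps$ such that every $V_\eps^{w_s}$ is convex on $B(p,3r)$ and $|\lambda_j(B;V_\eps^{w_s}-\eps^{-2})-s_j|\le2\beta/3$.

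Finally, let $\zeta\in C_c^\infty(B(p,3r))$ be equal to $1$ on $B(p,2r)$. Let $\vartheta$ be a smooth convex function on $\bbR$ with $\vartheta=0$ on $(-\infty,r^2]$ and $\vartheta'>0$ on $(r^2,\infty)$. With $d_p:=d(p,\cdot)$, define
\[
V_s:=\zeta V_\eps^{w_s}-\eps^{-2}+N'\vartheta(d_p^2).
\]
In a Hadamard manifold $\nabla^2d_p^2\ge2g$. So $\vartheta(d_p^2)$ is convex, and its Hessian is at least $2\vartheta'(4r^2)g$ outside $B(p,2r)$. Hence all $V_s$ are convex on $X$ once $N'$ is large. Increasing $N'$ further, we obtain \eqref{eq:close} from Lemma \ref{lem:penalisation} with $K=B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dichotomy}]
If $\Omega$ is not flat, apply Theorem \ref{thm:spectrum}. If $\Omega$ is flat and $o\in\Omega$, the Jacobi equation shows that $\exp_o^{-1}$ is a Riemannian isometry from $\Omega$ onto its image in $T_oX$. It sends geodesic segments to line segments, so the image is convex and has diameter $D$. The statement is then \cite[Theorem 1 and Corollary 1]{NS26}. The potentials there are convex near $\overline\Omega$, but the bound $\Gamma\ge 3\pi^2/D^2$ extends to ours by exhausting $\Omega$ with convex subdomains.
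\end{proof}

\section{Potentials of bounded size}\label{sec:rate}

\subsection{A Hardy weight from a small gap}\label{subsec:hardy}
In this subsection $\Omega\subseteq X$ is any bounded convex domain and $V\ge0$ is a convex potential. We abbreviate $E:=\lambda_1(\Omega;V)$ and $\Gamma:=\Gamma(\Omega;V)$, and we assume $\Gamma\le1$.

\begin{lem}[Hardy weight]\label{lem:hardy}
There are $\psi,h\in C^2(\Omega)$ and non-empty open sets $U_\pm\subseteq\Omega$ such that
\begin{gather}
\Delta\psi+|\nabla\psi|^2+|\nabla h|^2\le V-E+1\quad\text{in }\Omega,\label{eq:riccati}\\
h(x_+)-h(x_-)\ge\log\frac1{2\Gamma}\quad\text{for all }x_\pm\in U_\pm,\label{eq:oscillation}\\
\lambda_1(U_\pm;V)\le E+3.\label{eq:low energy}
\end{gather}
\end{lem}

\begin{proof}
Let $u=u_+-u_-$ be a second eigenfunction, split into its positive and negative parts. Both are non-zero. The Dirichlet resolvent $G:=(-\Delta+V-E+1)^{-1}$ has norm $1$. The functions $\varphi_\pm:=Gu_\pm$ are positive by the maximum principle. They are $C^2$ because $V$ and $u_\pm$ are locally Lipschitz. They satisfy
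\[
\Delta\log\varphi_\pm+|\nabla\log\varphi_\pm|^2\le V-E+1.
\]
The average of these two inequalities is \eqref{eq:riccati} for
\[
\psi:=\tfrac12\log(\varphi_+\varphi_-),\qquad h:=\tfrac12\log(\varphi_+/\varphi_-).
\]

Put $b:=(1+\Gamma)/(2\Gamma)$ and $U_\pm:=\{\pm u>b\varphi_\mp\}$. Since $\varphi_+-\varphi_-=Gu=u/(1+\Gamma)$, we have $\varphi_\pm/\varphi_\mp>1/(2\Gamma)$ on $U_\pm$. This gives \eqref{eq:oscillation}. The same identity shows
\[
\langle\varphi_-,u_+\rangle=\langle Gu_+,u_+\rangle-\frac{\|u_+\|^2}{1+\Gamma}\le\frac{\|u_+\|^2}{2b}.
\]
The function $f:=(u-b\varphi_-)_+$ lies in $H^1_0(\Omega)\cap C^0(\Omega)$ and is positive exactly on $U_+$, so $f\in H^1_0(U_+)$. By the last display,
\[
\langle f,u_+\rangle\ge\langle u-b\varphi_-,u_+\rangle\ge\tfrac12\|u_+\|^2,
\]
and hence $0<\|u_+\|\le2\|f\|$. We test the equation for $u-b\varphi_-$ with $f$, and use $u_-=0$ on $U_+$, to get
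\[
q_V(f)-(E-1)\|f\|^2=\langle(1+\Gamma)u-bu_-,f\rangle=(1+\Gamma)\langle u_+,f\rangle\le4\|f\|^2.
\]
This proves \eqref{eq:low energy} for $U_+$. The argument for $U_-$ is symmetric.
\end{proof}

\begin{lem}[Rough bound]\label{lem:rough}
Let $f_\pm\in C_c^\infty(U_\pm)$ satisfy $\|f_\pm\|=1$ and $q_V(f_\pm)\le\Lambda$. Assume $d(x,y)\le d_0$ for all $x\in\supp f_-$ and $y\in\supp f_+$. Then
\[
\log\frac1{2\Gamma}\le Cd_0\sqrt{\Lambda+1},
\]
where $C$ depends only on $X$ and a ball containing $\Omega$.
\end{lem}

\begin{proof}
Multiplying \eqref{eq:riccati} by $f^2$ and integrating by parts gives
\begin{equation}\label{eq:hardy}
\int|\nabla h|^2f^2\le q_V(f)+\|f\|^2\qquad\text{for all }f\in C_c^\infty(\Omega).
\end{equation}
Let $\gamma_{xy}\colon[0,1]\to\Omega$ be the geodesic from $x$ to $y$. By \eqref{eq:oscillation}, $\log\frac1{2\Gamma}\le d_0\int_0^1|\nabla h|(\gamma_{xy}(\theta))\,d\theta$ whenever $f_-(x)f_+(y)\neq0$. So it suffices to show, for each $\theta\in[0,1]$,
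\begin{equation}\label{eq:average}
\iint|\nabla h|^2(\gamma_{xy}(\theta))\,f_-^2(x)f_+^2(y)\,dx\,dy\le C(\Lambda+1).
\end{equation}

By symmetry we may assume $\theta\le\frac12$. Fix $y\in\Omega$. The map
\[
T(x):=\gamma_{xy}(\theta)=\exp_y\big((1-\theta)\exp_y^{-1}x\big)
\]
is a diffeomorphism of $X$ that sends $\Omega$ into itself. By compactness, $dT$, $(dT)^{-1}$ and $\nabla dT$ are bounded on $\Omega$, uniformly in $y$ and $\theta$. Define $f$ by $f\circ T=|\det dT|^{-1/2}f_-$. Then $\|f\|=1$ and $\int|\nabla f|^2\le C(\Lambda+1)$. Since $V$ is convex and non-negative,
\[
\int Vf^2=\int(V\circ T)f_-^2\le\Lambda+V(y).
\]
So \eqref{eq:hardy} gives $\int|\nabla h|^2(T(x))f_-^2(x)\,dx\le C(\Lambda+1)+V(y)$. Integrating against $f_+^2(y)\,dy$ proves \eqref{eq:average}.
\end{proof}

By \eqref{eq:low energy} we may take $\Lambda=E+4$. Thus, for every convex potential and without assuming $\Gamma\le1$,
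\begin{equation}\label{eq:rough}
\Gamma(\Omega;V)\ge\tfrac12\exp\big(-C\sqrt{E(\Omega;V)+5}\,\big),
\end{equation}
where $C$ depends only on $X$ and a ball containing $\Omega$.

\subsection{Proof of Theorem \ref{thm:rate}}

\begin{proof}[Proof of the lower bound]
Let $0\le V\le M$ be convex, with $M\ge1$. We may assume $\inf V=0$. Choose $y\in\Omega$ with $V(y)\le1$, and fix a ball $B'\subseteq\Omega$ independently of $V$. For $\theta:=M^{-1/3}$, convexity gives $V\le1+\theta M$ on $\exp_y(\theta\exp_y^{-1}B')\subseteq\Omega$. This set contains a ball of radius $c\theta$, because $\exp_y$ is bi-Lipschitz on bounded sets, uniformly in $y\in\Omega$. Hence
\[
E(\Omega;V)\le C\theta^{-2}+1+\theta M\le CM^{2/3},
\]
and \eqref{eq:rough} applies.
\end{proof}

For the upper bound we create two wells and balance them by a continuity argument, as Khan--Nguyen \cite{KN24} do for domains.

\begin{proof}[Proof of the upper bound]
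We use the notation of Section \ref{subsec:potential}. For $|s|\le r/2$ let $\rho_s(t):=1-\eta(t-s)^2$, where $\eta>0$ is fixed so small that Lemma \ref{lem:convex} applies to all $\rho_s$. Put
\[
m_s:=\min_{[-r,r]}\rho_s=1-\eta(r+|s|)^2,\qquad\beta:=\eta r^2/8.
\]
Define $w_s:=\rho_s(\bar t\,)-m_s\ge0$ on $X$, where $\bar t$ is the point of $[-r,r]$ closest to $t$. For a constant $L$ to be chosen, let
\[
V_s(x):=\min_{x'\in\overline B}\big(\eps^{-4}F_{\rho_s}(x')+L\eps^{-3}d(x,x')\big).
\]
This function is convex, since $F_{\rho_s}$ is convex on $\overline B$ and $d$ is convex on $X\times X$. It depends continuously on $s$ in the uniform norm. Taking $x'=p$ shows $0\le V_s\le LD\eps^{-3}$ on $\Omega$, where $D$ is the diameter of $\Omega$.

We first show that, for a suitable $L$, all small $\eps$ and all $|s|\le r/2$,
\begin{gather}
\lambda_1(\Omega;V_s)\le\eps^{-2}(m_s+\beta/2),\label{eq:well upper}\\
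q_{V_s}(f)\ge\eps^{-2}\int(m_s+w_s-\beta/2)f^2\qquad\text{for all }f\in H_0^1(\Omega).\label{eq:well lower}
\end{gather}
On $B$ we have $V_s\le\eps^{-4}F_{\rho_s}$. As a test function, take the ground state of $-\Delta_y+\eps^{-4}F_{\rho_s}$, cut off at $|y|\sim\eps^{1/2}$, times a fixed bump function in $t$ supported in $I$ close to an endpoint where $\rho_s=m_s$. This gives \eqref{eq:well upper}.

As $T\to\infty$, the bottom of the spectrum of $-\Delta_z+\min\{F_{\rho_s}(t,z),T\}$ increases to $\rho_s(t)$. By Dini's theorem we can fix $T\ge1$ such that it is at least $\rho_s(t)-\beta/4$ for all $s$ and all $|t|\le2r$.

Let $L\ge T$. Suppose that $V_s(x)<T\eps^{-2}$, and let $x'$ attain the minimum. Then $|y(x')|\le C\sqrt T\eps$ and $d(x,x')\le\eps$. So $x$ lies within $O(\eps)$ of $\gamma([-r,r])$, and $|\nabla F_{\rho_s}|\le C'\sqrt T\eps$ on the segment from $x'$ to $x$. We fix $L\ge\max\{T,C'\sqrt T\}$. Then $V_s(x)\ge\eps^{-4}F_{\rho_s}(x)$ for all such $x$.

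Now choose $\chi_1^2+\chi_2^2=1$ with $|\nabla\chi_i|^2\le C/\eps$, such that $\chi_1=1$ within distance $\eps^{1/2}$ of $\gamma([-r,r])$ and $\chi_1=0$ beyond distance $2\eps^{1/2}$. Then
\[
q_{V_s}(f)\ge q_{V_s}(\chi_1f)+q_{V_s}(\chi_2f)-C\eps^{-1}\|f\|^2.
\]
On $\supp\chi_2$ we have $V_s\ge T\eps^{-2}\ge\eps^{-2}(m_s+w_s)$. On $\supp\chi_1$, the metric is Euclidean up to a factor $1+O(\eps)$, we have $V_s\ge\eps^{-2}\min\{F_{\rho_s}(t,y/\eps),T\}$, and $\rho_s=m_s+w_s+O(\eps^{1/2})$. Applying the choice of $T$ to $\chi_1f$ on each slice $\{t=\text{const}\}$ proves \eqref{eq:well lower}.

Let $u_s$ be the normalised first eigenfunction for $V_s$. Put $\Theta:=c\eps^{-1}(w_s-3\beta)_+$, with $c>0$ so small that $|\nabla\Theta|^2\le\beta\eps^{-2}$. From \eqref{eq:agmon} with $\chi=e^\Theta$, together with \eqref{eq:well upper} and \eqref{eq:well lower}, we get $\int(w_s-2\beta)e^{2\Theta}u_s^2\le0$. Since $\Theta=0$ where $w_s\le3\beta$, it follows that
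\begin{equation}\label{eq:neck}
\int_{\{w_s\ge4\beta\}}u_s^2\le2e^{-2c\beta/\eps}.
\end{equation}

The set $\{w_s\ge4\beta\}$ always contains $\{|t|\le r/2\}$. For $s=\pm r/2$ it also contains $\{\pm t\ge0\}$. So for $\chi:=\max\{-1,\min\{1,2t/r\}\}$ and small $\eps$, the continuous function $s\mapsto\int\chi u_s^2$ changes sign. At a zero $s$, \eqref{eq:gap test} and \eqref{eq:neck} give $\Gamma(\Omega;V_s)\le Ce^{-2c\beta/\eps}$. It remains to take $\eps=(LD/M)^{1/3}$.
\end{proof}

\section{Hyperbolic space}\label{sec:hyperbolic}

The constant $\sigma(D)$ comes from the following model integral. For $|t|\le\ell$ let
\[
c(t):=\frac{\cosh t}{\cosh\ell},\qquad
\omega(t):=c(t)^{-2}-1=\frac{\sinh(\ell-t)\sinh(\ell+t)}{\cosh^2t}.
\]
The substitution $x=\sinh t$ gives
\begin{equation}\label{eq:model}
\int_{-\ell}^\ell\sqrt\omega\,dt=\int_{-\sinh\ell}^{\sinh\ell}\frac{\sqrt{\sinh^2\ell-x^2}}{1+x^2}\,dx=\pi(\cosh\ell-1)=\sigma(2\ell).
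\end{equation}
The zeros of $\omega$ are simple, so $\int_{-\ell}^\ell\omega^{-1/2}\,dt$ is bounded for $\ell$ in compact subsets of $(0,\infty)$.

\subsection{Proof of Theorem \ref{thm:sharp}(i)}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
All constants in this proof depend only on $n$ and $D$. We may assume $\inf V=0$ and $\Gamma:=\Gamma(\Omega;V)\le1$. Since the spectrum of $\bbH^n$ begins at $(n-1)^2/4$, we have $E\ge\frac14$. So \eqref{eq:rough} covers any bounded range of $E$, and we may assume that
\[
\delta:=E^{-1/3}
\]
is small. Note that $\delta^{-2}=E\delta$. Let $\psi,h,U_\pm$ be given by Lemma \ref{lem:hardy}.

\claim{1}{There are points $p_\pm\in\Omega$ and smooth domains $A_\pm\Subset U_\pm\cap B(p_\pm,\delta)$ with $\lambda_1(A_\pm;V)<\Lambda:=E+CE\delta$.}
We average over translates of a cut-off function, following Lieb \cite{Lie83}. Take $f\in C_c^\infty(U_+)$ with $\|f\|=1$ and $q_V(f)\le E+4$. Let $\chi_o=\chi(d(o,\cdot))$ be smooth and compactly supported in $B(o,\delta/2)$, with $\|\chi_o\|=1$ and $\|\nabla\chi_o\|^2\le C\delta^{-2}$. By the symmetry of $d$,
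\[
\int_{\bbH^n}\|\chi_of\|^2\,do=1,\qquad\int_{\bbH^n}q_V(\chi_of)\,do\le q_V(f)+C\delta^{-2}.
\]
So some $\chi_of\neq0$ has Rayleigh quotient less than $\Lambda$. Let $p_+$ be a point of its support. Enclose the support in a smooth open set that is relatively compact in $U_+\cap B(p_+,\delta)$, and let $A_+$ be a component with the least first eigenvalue. The same argument gives $p_-$ and $A_-$.
\claimdone

Let $2\ell:=d(p_-,p_+)\le D$. Lemma \ref{lem:rough} gives $\log\frac1{2\Gamma}\le C(\ell+\delta)\sqrt E$. This proves the result if $\ell\le\ell_0$, for a suitable $\ell_0=\ell_0(n,D)>0$. From now on $\ell\in[\ell_0,D/2]$.

We next parametrise the segments from $A_-$ to $A_+$. Let $\gamma_0$ be the unit speed geodesic with $\gamma_0(\pm\ell)=p_\pm$, and let $\gamma_0(\tau(x))$ be the orthogonal projection of $x$ to $\gamma_0$. Put
\[
\alpha_\pm(t):=\frac{\sinh(\ell\pm t)}{\sinh2\ell},\qquad\text{so that}\quad\alpha_-+\alpha_+=c.
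\]
For $x_\pm\in B(p_\pm,\delta)$ and $|t|\le\ell$, let $Z_t=Z_t(x_-,x_+)$ be the point of the geodesic through $x_-$ and $x_+$ determined by
\begin{equation}\label{eq:def Z}
\tau(Z_t)=t+\alpha_-(t)\big(\tau(x_-)+\ell\big)+\alpha_+(t)\big(\tau(x_+)-\ell\big).
\end{equation}
We have $Z_t(p_-,p_+)=\gamma_0(t)$. By the implicit function theorem and the compactness of $[\ell_0,D/2]$, the map $Z$ is well defined and smooth for small $\delta$, and its derivatives up to order three are uniformly bounded. Moreover $Z_{\pm\ell}=x_\pm$ and $|\partial_tZ_t|=1+O(\delta)$. So $t\mapsto Z_t$ parametrises the segment from $x_-$ to $x_+$.

Let $e_1,\dots,e_n$ be a parallel orthonormal frame along this segment, with $e_n$ in the direction of $\partial_tZ_t$. Let $J_\pm(t)$ be the matrix, in this frame, of the differential of $Z_t$ with respect to $x_\pm$.

\claim{2}{We have $J_\pm=\alpha_\pm\mathrm{Id}+O(\delta)$ and $\xi_i:=(J_-+J_+)e_i=\tilde c\,e_i+b_ie_n$ for $i=1,\dots,n$. Here $0<\tilde c\le1$, $\tilde c=c+O(\delta)$, $b_i=O(\delta)$ and $b_i(\pm\ell)=0$. All error terms are measured in $C^1([-\ell,\ell])$.}
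The component of $J_\pm e_i$ normal to the segment is a Jacobi field, evaluated at $Z_t$. First let $x_\pm=p_\pm$. For $i<n$ this Jacobi field is $\alpha_\pm e_i$, and for $i=n$ it vanishes. Since $\nabla\tau=e_n$ along $\gamma_0$, differentiating \eqref{eq:def Z} shows that the tangential component of $J_\pm e_i$ is $\alpha_\pm\delta_{in}$. Thus $J_\pm=\alpha_\pm\mathrm{Id}$ at $(p_-,p_+)$, and the first assertion follows from the bounds on $Z$.

For general $x_\pm$, the normal component of $\xi_n$ vanishes. For $i<n$, the normal component of $\xi_i$ is the Jacobi field equal to $e_i$ at both ends. This is $\tilde c\,e_i$ with $\tilde c=\cosh d(Z_t,o)/\cosh d(x_+,o)$, where $o$ is the midpoint of the segment. So $\xi_i-\tilde c\,e_i$ is a multiple of $e_n$ for every $i$. The estimates for $\tilde c$ and $b_i$ follow from the first assertion. At $t=\pm\ell$ we have $\xi_i=e_i$ and $\tilde c=1$.
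\claimdone

In what follows, integrals are taken over $t\in[-\ell,\ell]$, and functions on $\Omega$ inside them are evaluated at $Z_t$. Define the weight
\[
k(t):=\kappa\,c(t)^{-2}\big(\omega(t)+\delta\big)^{-1/2},
\]
where $\kappa$ is chosen such that $\int k=2$. Then $C^{-1}\le\kappa\le C$ and $|k'|\le Ck/\delta$. As $k$ is even,
\begin{equation}\label{eq:moments}
\int k\,\frac{\alpha_\pm}c=1,\qquad\int k\,\frac{\ell\pm t}{2\ell}=1.
\end{equation}

\claim{3}{There are $x_\pm\in A_\pm$ for which $\int kc^2|\nabla h|^2\le E\int k(1-c^2)+CE\delta$.}
Let $f_\pm>0$ be the first Dirichlet eigenfunction of $-\Delta+V$ on $A_\pm$. For a number $a\ge1$ to be chosen, consider
\[
\Phi(x_-,x_+):=a\log f_-(x_-)+a\log f_+(x_+)-\int k\,\psi\big(Z_t(x_-,x_+)\big).
\]
Since $\Omega$ is convex and $A_\pm\Subset\Omega$, the points $Z_t$ stay in a compact subset of $\Omega$. So $\Phi$ tends to $-\infty$ at the boundary of $A_-\times A_+$, and it has an interior maximum $(x_-,x_+)$. We work at this point, and abbreviate
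\[
P:=\int kc^2|\nabla\psi|^2,\qquad \Sigma:=V(x_-)+V(x_+).
\]
The constants in \eqref{eq:first order}--\eqref{eq:convexity} below do not depend on $a$.

The first derivatives of $\Phi$ vanish, so $a\nabla\log f_\pm=\int kJ_\pm^T\nabla\psi$. By Claim 2 and the Cauchy--Schwarz inequality,
\[
a^2|\nabla\log f_\pm|^2\le\Big(\int k\,\frac{\alpha_\pm+C\delta}c\Big)\Big(\int kc\,(\alpha_\pm+C\delta)|\nabla\psi|^2\Big).
\]
By \eqref{eq:moments}, the sum of the two right-hand sides is at most $(1+C\delta)P$. The eigenvalue equation gives $\Delta\log f_\pm\ge V-\Lambda-|\nabla\log f_\pm|^2$. Hence
\begin{equation}\label{eq:first order}
a\sum_\pm\Delta\log f_\pm(x_\pm)\ge a\Sigma-2a\Lambda-a^{-1}(1+C\delta)P.
\end{equation}

Now move both endpoints along the geodesics $s\mapsto\exp_{x_\pm}(se_i)$. Then $Z_t$ has initial velocity $\xi_i$ and bounded acceleration. The second derivative of $\Phi$ is non-positive. Summing over $i=1,\dots,n$ we obtain
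\[
a\sum_\pm\Delta\log f_\pm(x_\pm)\le\int k\sum_i\nabla^2\psi(\xi_i,\xi_i)+C\int k|\nabla\psi|.
\]
By Claim 2,
\[
\sum_i\nabla^2\psi(\xi_i,\xi_i)=\tilde c^2\Delta\psi+\nabla^2\psi(e_n,Y),\qquad Y:=2\tilde c\sum_ib_ie_i+\Big(\sum_ib_i^2\Big)e_n.
\]
The field $Y$ is $O(\delta)$ in $C^1$ and vanishes at $t=\pm\ell$. We integrate by parts along the segment and use $|k'|\le Ck/\delta$:
\[
\int k\,\nabla^2\psi(e_n,Y)=-\int\Big\langle\nabla\psi,\frac{D}{dt}\frac{kY}{|\partial_tZ_t|}\Big\rangle\le C\int k|\nabla\psi|.
\]
Also $C\int k|\nabla\psi|\le\delta P+C'/\delta$. Together with \eqref{eq:riccati}, this gives
\begin{equation}\label{eq:second order}
a\sum_\pm\Delta\log f_\pm(x_\pm)\le\int k\tilde c^2\big(V-E+1-|\nabla h|^2\big)-(1-C\delta)P+\frac C\delta.
\end{equation}

Finally, $V$ is convex and non-negative, and $|\partial_tZ_t|=1+O(\delta)$. Therefore $V(Z_t)\le\sum_\pm\big(\frac{\ell\pm t}{2\ell}+C\delta\big)V(x_\pm)$. With $\tilde c\le1$ and \eqref{eq:moments} we find
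\begin{equation}\label{eq:convexity}
\int k\tilde c^2V\le(1+C\delta)\Sigma.
\end{equation}

Combining \eqref{eq:first order}, \eqref{eq:second order} and \eqref{eq:convexity} yields
\[
\int k\tilde c^2\big(|\nabla h|^2+E-1\big)\le2a\Lambda+\frac C\delta+(1+C\delta-a)\Sigma+\Big(\frac{1+C\delta}a-1+C\delta\Big)P.
\]
For $a:=1+3C\delta$ and small $\delta$, the last two terms are non-positive. The remaining two are at most $E\int k+C'E\delta$. Since $\tilde c=(1+O(\delta))c$, the claim follows.
\claimdone

We have $kc^2=\kappa(\omega+\delta)^{-1/2}$ and $k(1-c^2)=kc^2\omega\le\kappa\sqrt\omega$. So Claim 3 and \eqref{eq:model} give
\[
\int(\omega+\delta)^{-1/2}|\nabla h|^2\le E\big(\sigma(2\ell)+C\delta\big).
\]
On the other hand,
\[
\int(\omega+\delta)^{1/2}\le\int\big(\omega^{1/2}+\tfrac\delta2\,\omega^{-1/2}\big)\le\sigma(2\ell)+C\delta.
\]
By \eqref{eq:oscillation} and the Cauchy--Schwarz inequality,
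\[
\log\frac1{2\Gamma}\le h(x_+)-h(x_-)\le(1+C\delta)\int|\nabla h|\le\sqrt E\,\big(\sigma(2\ell)+C\delta\big).
\]
As $\sigma(2\ell)\le\sigma(D)$ and $\delta\sqrt E=E^{1/6}$, this is the desired bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}(ii)}\label{subsec:sharp upper}
We place inside $\Omega$ a thin domain of the kind used in \cite{BCN+22} and \cite[Section 4]{CJN25}, and estimate its gap precisely.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
The lower bound follows from (i), whose right-hand side decreases in $E$. In the proof of the upper bound, constants may depend on $\Omega$.

Let $H$ be a totally geodesic hyperplane and $s$ the signed distance to it, so that $g=ds^2+\cosh^2(s)g_H$ on $\bbH^n\cong\bbR\times H$. For $o\in H$ let
\[
K:=(-\ell,\ell)\times B^H(o,\eps).
\]
This domain is convex. Indeed, in the Klein model centred at $o$, it is the intersection of the convex set $\{|s|<\ell\}$ with a Euclidean cylinder. It lies within distance $\eps\cosh\ell$ of its axis $[-\ell,\ell]\times\{o\}$.

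For every small $\eps$ we can arrange $K\Subset\Omega$ with $D/2-C\eps\le\ell\le D/2$. To see this, view $\Omega$ as a Euclidean convex set in the Klein model, where the Euclidean and hyperbolic metrics are comparable near $\overline\Omega$. Take $x_0,x_1\in\overline\Omega$ at distance $D$ and a Euclidean ball $B'\Subset\Omega$. Then $\Omega$ contains $(1-\theta)[x_0,x_1]+\theta B'$. This set is a neighbourhood, of width comparable to $\theta$, of a segment of length $D-O(\theta)$. We take this segment as the axis, with $\theta$ a large multiple of $\eps$.

Let $\mu$ be the first Dirichlet eigenvalue of $B^H(o,\eps)$. It is continuous in $\eps$ and comparable to $\eps^{-2}$. Put $m:=(n-1)/2$. The first eigenfunction of $K$ is the product of that of $B^H(o,\eps)$ and $\cosh^{-m}(s)v(s)$. Here $v$ is the normalised first Dirichlet eigenfunction of
\[
-v''+\big(\mu\cosh^{-2}s+U(s)\big)v=\nu v\quad\text{on }(-\ell,\ell),\qquad U:=m+m(m-1)\tanh^2s,
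\]
and $\nu=\lambda_1(K)$. The function $v$ is even, and $0\le U\le n^2$. With $E_0:=\mu/\cosh^2\ell$, a test function supported in $[\ell-\mu^{-1/3},\ell]$ shows
\[
E_0\le\nu\le E_0+C\mu^{2/3}.
\]
Given a large $E$, choose $\eps$ such that $\mu=\cosh^2(D/2)(E-C_1E^{2/3})$. Then $\eps=O(E^{-1/2})$ and $E_0=E-C_1E^{2/3}+O(E^{1/2})$. We fix $C_1$ so large that $\nu\le E$ for all large $E$.

Let $b:=\nu+1-E_0$, so that $0<b\le CE^{2/3}$ and $\mu\cosh^{-2}s-\nu-1=E_0\omega(s)-b$. Define
\[
\Theta(s):=\int_{|s|}^\ell\big(E_0\omega(t)-b\big)_+^{1/2}\,dt.
\]
Since $(x-b)_+^{1/2}\ge x^{1/2}-bx^{-1/2}$ for $x>0$, \eqref{eq:model} gives
\begin{equation}\label{eq:action}
2\Theta(0)\ge\sigma(2\ell)E_0^{1/2}-CbE_0^{-1/2}\ge\sigma(D)E^{1/2}-CE^{1/6}.
\end{equation}

From \eqref{eq:agmon} with $\chi=e^\Theta$ we get
\[
\int\big(\mu\cosh^{-2}s-\nu-(\Theta')^2\big)e^{2\Theta}v^2\le0.
\]
On the interval $\{E_0\omega\ge b\}$ the bracket equals $1$. Outside it, $\Theta=0$ and the bracket is at least $-\nu$. So the integral of $e^{2\Theta}v^2$ over this interval is at most $\nu$. For large $E$ the interval contains $\{|s|\le\mu^{-1/2}\}$, where $\Theta\ge\Theta(0)-1$. Hence
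\[
\int_{\{|s|\le\mu^{-1/2}\}}v^2\le\nu e^{2-2\Theta(0)}.
\]
We apply \eqref{eq:gap test} on $K$ with the odd function $\chi=\max\{-1,\min\{1,\mu^{1/2}s\}\}$, and use \eqref{eq:action}, to obtain
\[
\Gamma(K)\le CE^2e^{-2\Theta(0)}\le\exp\big(-\sigma(D)E^{1/2}+CE^{1/6}\big).
\]
Since $\lambda_1(K)\le E$ and $K$ has diameter at most $D$, this already shows that $\sigma(D)$ cannot be lowered in (i) when $V=0$.

Finally, $V:=N\,d(\cdot,K)$ is convex and has infimum $0$ on $\Omega$. By Lemma \ref{lem:penalisation}, we have $E(\Omega;V)\le\lambda_1(K)\le E$ for all $N\ge0$, and $\Gamma(\Omega;V)\le2\Gamma(K)$ for large $N$. This proves (ii).
\end{proof}

\end{document}
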